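\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\uhr}{\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\RC}{RC}

\title[Reflection and the strong tree property]{Rado's Conjecture, Martin's Maximum, and the Strong Tree Property at Successors of Singulars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the strong tree property at the successor of a singular cardinal follows outright from reflection principles at smaller cardinals. If $\nu$ is a singular strong limit and Rado's Conjecture holds at every infinite cardinal below $\nu$, then the strong tree property holds at $\nu^+$. If $\nu$ has countable cofinality, then Martin's Maximum implies that every thin $(\nu^+,\la)$-tree has a narrow subsystem, and so does the classical Rado Conjecture. Finally, for any singular $\nu$, a $\nu^+$-Aronszajn tree yields a graph of size $\nu^+$ at which compactness for chromatic numbers fails.
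\end{abstract}

\maketitle

\section{Introduction}

A regular cardinal $\ka$ has the tree property if there are no $\ka$-Aronszajn trees. Among the inaccessible cardinals, this property picks out the weakly compact ones. Its two-cardinal versions, the strong tree property and ITP, pick out the strongly compact and supercompact ones \cite{Jech,Magidor}. All three can hold at small cardinals, and a problem going back to Magidor asks how widely they can hold at once.

Successors of singular cardinals have needed methods of their own. Magidor and Shelah \cite{MS} proved the tree property at the successor of a singular limit of strongly compact cardinals, and forced it at $\aleph_{\w+1}$. Sinapova \cite{Sinapova} and Neeman \cite{Neeman} found other constructions. Fontanella \cite{Fontanella} obtained the strong tree property at $\aleph_{\w+1}$, and Hachtman and Sinapova \cite{HS} obtained ITP there. Golshani and Hayut \cite{GH} forced the tree property along any countable initial segment of successors of singulars, and Adkisson \cite{Adk} strengthened this to ITP.

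These arguments use elementary embeddings, and they share a plan. One first finds a narrow subsystem of the given tree, and then finds a branch through the subsystem. Lambie-Hanson \cite{LH1,LH2} isolated the second step as a principle. He showed that it can hold everywhere, and that it does not imply the tree property at $\aleph_{\w+1}$. The first step is less well understood, and Adkisson \cite{AdkNote} asks which trees admit narrow subsystems.

At $\aleph_2$, tree properties are known to follow from axioms. The Proper Forcing Axiom implies ITP there \cite{Weiss}, and Rado's Conjecture with the failure of CH implies the strong tree property \cite{TW}. At successors of singulars, the closest results known to us concern only special trees. If $\nu$ is singular of countable cofinality, then weak square fails at $\nu$ under Martin's Maximum (Cummings and Magidor \cite{CM}) and under Rado's Conjecture (Todorcevic and Torres P\'erez \cite{TT}).

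In this paper we treat arbitrary trees. In Section \ref{s:rado} we prove that if $\nu$ is a singular strong limit, then Rado's Conjecture at all infinite $\chi<\nu$ implies the strong tree property at $\nu^+$. For example, if $\aleph_\w$ is a strong limit, then reflection of non-special trees at each $\aleph_n$ gives the strong tree property at $\aleph_{\w+1}$. No embeddings are used. We attach to each branchless tree the least width of a subsystem, and convert the minimality of that width into a counterexample to reflection. This single argument replaces both steps of the usual plan.

In Section \ref{s:mm} we show that the first step is automatic under Martin's Maximum: if $\cf(\nu)=\w$, then every thin $(\nu^+,\la)$-tree has a narrow subsystem. The classical Rado Conjecture has the same consequence. Neither result assumes anything about cardinal arithmetic. In Section \ref{s:graphs} we show that compactness for chromatic numbers at $\nu^+$ implies the tree property at $\nu^+$.

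We do not obtain ITP, and we do not settle whether the strong tree property can hold at every regular cardinal above $\aleph_1$. Rado's Conjecture and Martin's Maximum both imply SCH \cite{Tod93,FMS}. Each therefore gives Aronszajn trees at double successors of singular strong limits, so that problem needs other ideas.

\section{Preliminaries}\label{s:prelim}

Throughout, $\nu$ is singular, $\ka=\nu^+$, $\la\geq\ka$, and $P=\mc P_\ka(\la)$. A union of at most $\nu$ members of $P$ belongs to $P$. Hence if a cofinal subset of $P$ is divided into at most $\nu$ pieces, then some piece is cofinal.

\begin{defn}
A \emph{$(\ka,\la)$-tree} is a sequence $T=\langle T_x\mid x\in P\rangle$ such that each $T_x$ is a nonempty family of subsets of $x$, and $t\cap x\in T_x$ whenever $x\subseteq y$ and $t\in T_y$. It is \emph{thin} if $|T_x|\leq\nu$ for all $x$. A \emph{branch} is a set $b\subseteq\la$ with $b\cap x\in T_x$ for all $x$.

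$\TP(\ka,\la)$ says that every thin $(\ka,\la)$-tree has a branch. The \emph{strong tree property} at $\ka$ says that $\TP(\ka,\la)$ holds for all $\la\geq\ka$.
\end{defn}

This agrees with the definition by thin lists in \cite{Adk}, and $\TP(\ka,\ka)$ is the usual tree property.

\begin{defn}
Let $\chi$ be an infinite cardinal. A tree, in the ordinary sense, is \emph{$\chi$-special} if it is a union of $\chi$ antichains. \emph{Rado's Conjecture at $\chi$}, written $\RC_\chi$, says that a tree is $\chi$-special provided that all its subtrees of size at most $\chi^+$ are.
\end{defn}

$\RC_\w$ is Todorcevic's form \cite{Tod83} of the classical conjecture.

For $Z\subseteq T_y$ and $x\subseteq y$, let $Z\uhr x=\{t\cap x\mid t\in Z\}$.

\begin{defn}
Sets $Z\subseteq T_x$ and $Z'\subseteq T_y$ are \emph{linked} if some $s\in Z$ and $t\in Z'$ agree on $x\cap y$.

A \emph{subsystem} of $T$ is a sequence $\langle Z_x\mid x\in P\rangle$, with $Z_x\subseteq T_x$, such that $Z_x$ and $Z_y$ are linked whenever $x\subseteq y$. Its \emph{width} is $\sup_x|Z_x|$, and it is \emph{narrow} if its width is less than $\nu$. We write $\wdt(T)$ for the least width of a subsystem of $T$.
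\end{defn}

A thin tree is a subsystem of itself, so $\wdt(T)\leq\nu$. A branch gives a subsystem of width $1$. The following partial converse is standard; compare \cite{LH2}.

\begin{lemma}\label{lem:finite}
If $\wdt(T)$ is finite, then $T$ has a branch.
\end{lemma}
\begin{proof}
Let $Z_x=\{z^k_x\mid k<n\}$ form a subsystem, and let $U$ be a fine ultrafilter on $P$. For each $x$ there are $k(x)<n$ and $t_x\in Z_x$ such that $z_y^{k(x)}\cap x=t_x$ for $U$-almost all $y$. Let $I$ be a cofinal set on which $k$ is constant. For $x,x'\in I$, the nodes $t_x$ and $t_{x'}$ are restrictions of a common node. So $\bigcup_{x\in I}t_x$ is a branch.
\end{proof}

For the rest of this section, fix a thin $(\ka,\la)$-tree $T$ with no branch, and let $\sigma=\wdt(T)$. Then $\w\leq\sigma\leq\nu$. The next two lemmas express the minimality of $\sigma$. For finite $\rho$, we write $\rho^+$ for $\rho+1$.

\begin{lemma}\label{lem:antichain}
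Let $1\leq\rho<\sigma$ be a cardinal and let $I\subseteq P$ be cofinal. Suppose $Y_x\subseteq T_x$ and $|Y_x|\leq\rho$ for all $x\in I$. Then there is $A\subseteq I$ of size $\rho^+$ such that the sets $Y_x$ for $x\in A$ are pairwise unlinked.
\end{lemma}
\begin{proof}
Suppose not. Then $Y_x$ is empty for at most $\rho$ many $x$, and we discard these. For $u\in P$, let $A_u$ be a maximal subset of $\{x\in I\mid x\supseteq u\}$ whose sets $Y_x$ are pairwise unlinked. Then $1\leq|A_u|\leq\rho$. Put
\[Y'_u=\bigcup_{x\in A_u}Y_x\uhr u.\]

Let $u\subseteq v$, and pick $y\in A_v$. By maximality, $Y_y$ is linked to $Y_x$ for some $x\in A_u$, possibly $x=y$. The two witnessing nodes agree on $u$, so $Y'_u$ and $Y'_v$ are linked. Thus $\langle Y'_u\mid u\in P\rangle$ is a subsystem of width at most $\rho\cdot\rho<\sigma$, a contradiction.
\end{proof}

We will need to avoid sets that are as large as $\sigma$, to which Lemma \ref{lem:antichain} does not apply. The first step of the next proof is the one in Kurepa's theorem that narrow trees have branches.

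\begin{lemma}\label{lem:miss}
Let $1\leq\rho<\sigma$, and let $\theta$ be infinite with $\rho\leq\theta<\nu$. Suppose $W_x\subseteq T_x$ and $|W_x|\leq\theta$ for all $x\in P$. Then there is $A\subseteq P$ with the following property:
\begin{quote}
whenever $y\in P$ contains $\bigcup A$, and $Y\subseteq T_y$ has size at most $\rho$, there is $x\in A$ such that $Y$ and $W_x$ are unlinked.
\end{quote}
We can take $|A|\leq\theta^\rho$. If $\theta<\sigma$, we can instead take $|A|=\theta^+$.
\end{lemma}
\begin{proof}
If $\theta<\sigma$, use Lemma \ref{lem:antichain} to find $\theta^+$ pairwise unlinked sets $W_x$. A node of $T_y$ restricts into at most one of them, so these indices work.

We turn to the bound $\theta^\rho$. For $u\in P$, let $I(u)$ be the set of $x\supseteq u$ such that $t\mapsto t\cap u$ is injective on $W_x$. We claim that some $I(u)$ is cofinal. Otherwise, build an increasing sequence $\langle u_i\mid i<\theta^+\rangle$ in $P$ such that no superset of $u_{i+1}$ is in $I(u_i)$. Let $x$ be its union. Since $|W_x|\leq\theta$, a single $u_i$ separates all members of $W_x$. Then $x\in I(u_i)$, a contradiction. Fix $u$ such that $I=I(u)$ is cofinal.

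For $K\subseteq T_u$ of size at most $\rho$ and $x\in I$, let
\[W^K_x=\{t\in W_x\mid t\cap u\in K\}.\]
This set has size at most $\rho$. By Lemma \ref{lem:antichain}, there is $A_K\subseteq I$ of size $\rho^+$ such that the sets $W^K_x$ for $x\in A_K$ are pairwise unlinked. Closing off in $\max(\rho^+,\w)$ steps, we find $A\subseteq I$ of size at most $\theta^\rho$ such that $A_K\subseteq A$ for every $K\subseteq\bigcup_{x\in A}W_x\uhr u$ of size at most $\rho$.

Suppose that $y$ and $Y$ are as in the statement, and that $Y$ is linked to $W_x$ for every $x\in A$. Let
\[K=\{t\cap u\mid t\in Y\text{ and }t\cap x\in W_x\text{ for some }x\in A\}.\]
Then $A_K\subseteq A$. For each $x\in A_K$, some $t\in Y$ has $t\cap x\in W_x$, and hence $t\cap x\in W_x^K$. Since $|A_K|>|Y|$, the same $t$ works for two different members of $A_K$. This contradicts the choice of $A_K$.
\end{proof}

We now attach a cardinal and a coloring to $T$. Let $\tau=\cf(\sigma)$.
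\begin{itemize}
\item If $\sigma=\nu$, let $Z_x=T_x$ and $\chi=\tau$.
\item If $\sigma<\nu$, let $\langle Z_x\mid x\in P\rangle$ be a subsystem of width $\sigma$, and let $\chi=\sigma$.
\end{itemize}
We call $\chi$ the \emph{critical cardinal} of $T$. In both cases $\w\leq\chi<\nu$ and $\cf(\chi)=\tau$.

Fix cardinals $1\leq\sigma_m<\sigma$ for $m<\tau$, and write each $Z_x$ as an increasing union $\bigcup_{m<\tau}Z^m_x$ with $|Z_x^m|\leq\sigma_m$. For $x,y\in P$, let $c(x,y)$ be the least $m$ such that $Z^m_x$ and $Z^m_y$ are linked. If there is no such $m$, let $c(x,y)=\tau$.

\begin{lemma}\label{lem:local}
Every $A\subseteq P$ of size at most $\nu$ can be partitioned into at most $\chi$ pieces, on each of which $c$ is bounded below $\tau$.
\end{lemma}
\begin{proof}
Let $y=\bigcup A$. For $t\in Z_y$ and $m<\tau$, let $A_{t,m}=\{x\in A\mid t\cap x\in Z^m_x\}$. Then $c\leq m$ on $A_{t,m}$. If $\sigma=\nu$, then for any one $t$ the sets $A_{t,m}$ cover $A$. If $\sigma<\nu$, then the sets $A_{t,m}$ cover $A$ as both $t$ and $m$ vary, since $Z$ is a subsystem. In either case we have used at most $\chi$ sets.
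\end{proof}

A \emph{block} is a nonempty subset of $P$ of size at most $\chi$. A block is \emph{above} $u$ if each of its members contains $u$. A family of blocks is \emph{unbounded} if it has a member above every $u\in P$.

We will use the following assumption:
\begin{equation}\tag{$*$}
\mu\text{ is an uncountable cardinal with }\sigma\leq\mu\leq\nu\text{ and }\mu^{<\chi}=\mu.
\end{equation}
If $\chi=\w$, then $\mu=\nu$ satisfies $(*)$. If $\nu$ is a strong limit, then $(*)$ holds with $\mu=\nu$ when $\sigma=\nu$, and with $\mu=2^\sigma$ when $\sigma<\nu$.

Assume $(*)$ and fix a large regular $\Theta$. Call $N\prec H(\Theta)$ \emph{suitable} if $|N|=\mu$, $\mu+1\subseteq N$, ${}^{<\chi}N\subseteq N$, and $N$ contains $T$ and the sequences chosen above. Every element of $H(\Theta)$ belongs to a suitable model.

\begin{lemma}\label{lem:key}
Assume $(*)$. Let $N$ be suitable and let $w=\bigcup(N\cap P)$, so that $w\in P$. Let $\mc B\in N$ be an unbounded family of blocks, and let $m<\tau$. Then there is $B\in\mc B\cap N$ such that $x\subseteq w$ and $c(x,w)>m$ for all $x\in B$.
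\end{lemma}
\begin{proof}
Working in $N$, choose $B_u\in\mc B$ above $u$ for each $u\in P$, and let
\[W_u=\bigcup_{x\in B_u}Z^m_x\uhr u.\]
Apply Lemma \ref{lem:miss} in $N$, with $\rho=\sigma_m$ and $\theta=\chi+\sigma_m$, to obtain $A\in N$.

If $\sigma=\nu$, then $\theta<\sigma$, and we may take $|A|=\theta^+\leq\mu$. If $\sigma<\nu$, then $\theta=\chi$, and we may take $|A|\leq\chi^{\sigma_m}\leq\mu$. Either way $A\subseteq N$, so $\bigcup A\subseteq w$. Hence there is $u\in A$ such that $Z_w^m$ and $W_u$ are unlinked.

Let $B=B_u$. Then $B\in N$, so $B\subseteq N$ and every member of $B$ is contained in $w$. If $c(x,w)\leq m$ for some $x\in B$, then some $t\in Z^m_w$ has $t\cap x\in Z^m_x$. This gives $t\cap u\in W_u$, a contradiction.
\end{proof}

\section{Rado's Conjecture and the strong tree property}\label{s:rado}

We will build a tree of increasing sequences from $P$. At certain limit positions, we require the colors between that entry and the earlier entries to tend to $\tau$. By Lemma \ref{lem:local}, this makes small subtrees special.

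There are two difficulties in showing that the whole tree is not special. The first is that the usual diagonalization, which handles one antichain at a time, must end in a sequence that can be given a top entry. We arrange this by choosing the top entry first, and using Lemma \ref{lem:key} to steer away from it. The method is related to the splitting arguments of \cite{MS} and to the Namba-style arguments of \cite{Tod93}.

The second difficulty is that the requirement on colors cannot be met at the intermediate limit stages. We give those positions labels instead, and use the labels to specialize them.

\begin{thm}\label{thm:rado}
Let $\nu$ be a singular strong limit cardinal, and suppose that $\RC_\chi$ holds for every infinite $\chi<\nu$. Then the strong tree property holds at $\nu^+$.
\end{thm}

Since $(*)$ can be met when $\nu$ is a strong limit, and $\chi^+<\nu$, the theorem is immediate from the following result of ZFC.

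\begin{prop}\label{prop:rado}
Let $T$ be a thin $(\nu^+,\la)$-tree with no branch and with critical cardinal $\chi$. Assume $(*)$. Then there is a tree that is not $\chi$-special, all of whose subtrees of size at most $\nu$ are $\chi$-special.
\end{prop}
\begin{proof}
Let $\mc R$ be the set of sequences $s=\langle(x_i,e_i)\mid i\leq\alpha\rangle$, with $\alpha<\chi^+$, that satisfy the following conditions.
\begin{enumerate}
\item The $x_i$ belong to $P$ and are $\subseteq$-nondecreasing, and each $e_i$ is an ordinal at most $\chi$.
\item For each $\zeta<\chi$, the set $\{i\mid e_i=\zeta\}$ is finite if $\zeta$ is finite, and has size at most $|\zeta|$ if $\zeta$ is infinite.
\item If $e_i=\chi$, then $i$ is a limit ordinal, and $\{j<i\mid c(x_j,x_i)\leq m\}$ is bounded in $i$ for every $m<\tau$.
\end{enumerate}
We call the $x_i$ \emph{entries} and the $e_i$ \emph{labels}. Order $\mc R$ by end-extension.

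\begin{claim}
Every $\mc Q\subseteq\mc R$ of size at most $\nu$ is $\chi$-special.
\end{claim}
\begin{proof}
We may assume that $\mc Q$ is downward closed. Let $A$ be the set of all entries of members of $\mc Q$, and let $p:A\to\chi$ be a partition as in Lemma \ref{lem:local}. Let $s\in\mc Q$ have last index $\alpha$.

If $e_\alpha<\chi$, let
\[g_0(s)=\bigl(e_\alpha,\ \ot\{i<\alpha\mid e_i=e_\alpha\}\bigr).\]
By (2), $g_0(s)\in\chi\times\chi$. Distinct comparable nodes receive distinct values of $g_0$.

Suppose $e_\alpha=\chi$. By (3) and the choice of $p$, the set $\{j<\alpha\mid p(x_j)=p(x_\alpha)\}$ is bounded in $\alpha$. Choose a successor ordinal $\gamma(s)<\alpha$ above it. Then $e_{\gamma(s)}<\chi$, so we may define
\[g_1(s)=\bigl(p(x_\alpha),\ g_0(s\uhr(\gamma(s)+1))\bigr).\]

Suppose that $s'$ properly extends $s$ and $g_1(s)=g_1(s')$. Let $\alpha<\alpha'$ be their last indices. The nodes $s\uhr(\gamma(s)+1)$ and $s'\uhr(\gamma(s')+1)$ are comparable and have the same value of $g_0$, so $\gamma(s)=\gamma(s')$. Thus $\gamma(s')<\alpha<\alpha'$ and $p(x_\alpha)=p(x_{\alpha'})$, contrary to the choice of $\gamma(s')$.

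So the fibers of $g_0$ and $g_1$ are antichains, and they cover $\mc Q$.
\end{proof}

\begin{claim}
$\mc R$ is not $\chi$-special.
\end{claim}
\begin{proof}
Suppose that the fibers of $g:\mc R\to\chi$ are antichains. Let $N$ be suitable with $g\in N$, and let $w=\bigcup(N\cap P)$. Fix a nondecreasing unbounded map $\xi\mapsto m_\xi$ from $\chi$ to $\tau$.

We build an end-extending chain of sequences $\langle s_\xi\mid\xi\leq\chi\rangle$, starting with $s_0=\emptyset$ and taking unions at limits. Each $s_{\xi+1}$ will belong to $\mc R\cap N$. The closure of $N$ then gives $s_\xi\in N$ for all $\xi<\chi$.

Call $r\in\mc R$ a \emph{$\xi$-extension} if it properly extends $s_\xi$ and all its new labels are at least $\xi$. The \emph{block} of $r$ is the set of entries at its new positions. We will ensure that $s_{\xi+1}$ is a $\xi$-extension, and that
\begin{equation}\tag{$\dagger$}
c(x,w)>m_\xi\quad\text{for every $x$ in the block of }s_{\xi+1}.
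\end{equation}

Condition (2) persists at every limit $\xi\leq\chi$. Indeed, a label $\zeta<\xi$ is never added after $s_{\zeta+1}$. For a label $\zeta$ with $\xi\leq\zeta<\chi$, the positions carrying $\zeta$ form a union of at most $|\zeta|$ sets, each of size at most $|\zeta|$.

Given $s_\xi$, let $\mc B$ be the family of blocks of those $\xi$-extensions $r$ with $g(r)=\xi$. Note that $\mc B\in N$.

\emph{Case 1: $\mc B$ is unbounded.} By Lemma \ref{lem:key} and elementarity, there is a $\xi$-extension $s_{\xi+1}\in N$ that satisfies $(\dagger)$ and has $g(s_{\xi+1})=\xi$.

\emph{Case 2: $\mc B$ is not unbounded.} Choose $u_\xi\in P\cap N$ such that no member of $\mc B$ is above $u_\xi$. We may assume that $u_\xi$ contains all entries of $s_\xi$. Apply Lemma \ref{lem:key} to the family $\{\{x\}\mid x\in P,\ x\supseteq u_\xi\}$. This gives $x\in N$ with $x\supseteq u_\xi$ and $c(x,w)>m_\xi$. Let $s_{\xi+1}=s_\xi{}^\frown\langle(x,\xi)\rangle$.

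Now let $s=s_\chi{}^\frown\langle(w,\chi)\rangle$. The length of $s_\chi$ is a limit ordinal below $\chi^+$, and all its entries are contained in $w$. By $(\dagger)$, condition (3) holds at the last position of $s$. So $s\in\mc R$.

Let $\xi=g(s)$. Then $s$ is a $\xi$-extension. If Case 1 occurred at stage $\xi$, then $s$ properly extends $s_{\xi+1}$, and both have value $\xi$. If Case 2 occurred, then the block of $s$ over $s_\xi$ belongs to $\mc B$ and is above $u_\xi$. Both alternatives are impossible.
\end{proof}

The two claims prove the proposition.
\end{proof}

When $\chi=\w$, the assumption $(*)$ costs nothing.

\begin{cor}\label{cor:rc}
Assume $\RC_\w$, and let $\nu$ be singular of countable cofinality. Then every thin $(\nu^+,\la)$-tree has a narrow subsystem.
\end{cor}
\begin{proof}
A thin tree with no narrow subsystem has no branch and has $\sigma=\nu$. Its critical cardinal is therefore $\w$. Apply Proposition \ref{prop:rado} with $\mu=\nu$.
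\end{proof}

\section{Martin's Maximum}\label{s:mm}

Martin's Maximum \cite{FMS} says that if a poset preserves stationary subsets of $\w_1$, then any $\w_1$ of its dense sets are met by a filter. It contradicts $\RC_\w$, but it can play the same role here. When $\chi=\w$, the construction of the previous section has no intermediate limit stages. We can therefore drop the labels and force with the resulting tree.

\begin{thm}\label{thm:mm}
Assume Martin's Maximum, and let $\nu$ be singular. Then no thin $(\nu^+,\la)$-tree without a branch has critical cardinal $\w$. In particular, if $\cf(\nu)=\w$, then every thin $(\nu^+,\la)$-tree has a narrow subsystem.
\end{thm}
\begin{proof}
Suppose that $T$ is thin, has no branch, and has $\chi=\tau=\w$. Take $\mu=\nu$ in $(*)$.

Let $\mathbb R$ consist of the $\subseteq$-nondecreasing sequences $\langle x_i\mid i\leq\alpha\rangle$ from $P$, with $\alpha<\w_1$, such that
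\begin{equation}\tag{$\ddagger$}
\{j<i\mid c(x_j,x_i)\leq m\}\text{ is bounded in $i$, for all limit $i\leq\alpha$ and all }m<\w.
\end{equation}
Stronger conditions are end-extensions.

Let $N$ be suitable and let $w=\bigcup(N\cap P)$. Say that $r'$ is an \emph{$n$-step} from $r$ if both belong to $\mathbb R\cap N$, $r'$ properly extends $r$, and $c(x,w)>n$ for every new entry $x$ of $r'$. We use two observations.

First, if $r\in\mathbb R\cap N$ and $D\in N$ is dense, then for each $n$ there is an $n$-step from $r$ into $D$. To see this, note that we can append an arbitrarily large entry to $r$ and then extend into $D$. So the sets of new entries of proper extensions of $r$ in $D$ form an unbounded family of blocks, and Lemma \ref{lem:key} applies.

Second, if $r_{n+1}$ is an $n$-step from $r_n$ for every $n$, then $(\bigcup_nr_n)^\frown\langle w\rangle$ is a condition.

\begin{claim}
$\mathbb R$ adds no countable sequences, and for each $\alpha<\w_1$ the set $D_\alpha$ of conditions of length greater than $\alpha$ is dense.
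\end{claim}
\begin{proof}
Given a condition and countably many dense open sets, choose a suitable $N$ containing all of them. The two observations give an extension in every one of the sets. The density of $D_\alpha$ now follows by induction on $\alpha$, using this fact at limit stages.
\end{proof}

\begin{claim}
$\mathbb R$ preserves stationary subsets of $\w_1$.
\end{claim}
\begin{proof}
Let $S\subseteq\w_1$ be stationary, let $\dot C$ be a name for a club in $\w_1$, and let $r\in\mathbb R$. Choose a suitable $N$ containing $r$ and $\dot C$. Note that $\w_1\subseteq N$.

We define $r_a\in\mathbb R\cap N$ for $a\in{}^{<\w}\w_1$, starting with $r_\emptyset=r$. Given $a$ of length $n$ and $\xi<\w_1$, use the first observation to choose an $n$-step $r_{a^\frown\xi}$ from $r_a$, and a countable ordinal $\gamma(a^\frown\xi)>\xi$, such that
\[r_{a^\frown\xi}\Vdash\gamma(a^\frown\xi)\in\dot C.\]

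Choose a limit ordinal $\delta\in S$ closed under $\gamma$, and a cofinal map $a:\w\to\delta$. By the second observation, $(\bigcup_nr_{a\uhr n})^\frown\langle w\rangle$ is a condition. It forces that $\dot C\cap\delta$ is cofinal in $\delta$, and hence that $\delta\in\dot C$.
\end{proof}

By Martin's Maximum, some filter meets every $D_\alpha$. Its union is a sequence $\langle x_i\mid i<\w_1\rangle$ that satisfies $(\ddagger)$ at every limit ordinal. By Lemma \ref{lem:local}, there are a stationary $X\subseteq\w_1$ and $m<\w$ such that $c(x_j,x_i)\leq m$ for all $i,j\in X$. Some $i\in X$ is a limit point of $X$, and $(\ddagger)$ fails at $i$. This is a contradiction.

The last sentence of the theorem follows as in Corollary \ref{cor:rc}.
\end{proof}

Our narrow subsystems are narrow concrete $\mc P_\ka(\la)$-systems in the sense of \cite{LH2}. The principle $\mathrm{cNSP}_\ka$ of that paper says that every such system $\langle Z_x\rangle$, for every $\la\geq\ka$, admits a set $b$ with $b\cap x\in Z_x$ for cofinally many $x$. Such a set is a branch through the ambient tree.

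\begin{cor}\label{cor:both}
Let $\nu$ be singular, and assume either Martin's Maximum or $\RC_\w$. Then each of the following implies the strong tree property at $\nu^+$.
\begin{enumerate}
\item $\cf(\nu)=\w$ and $\mathrm{cNSP}_{\nu^+}$ holds.
\item $\nu$ is a strong limit and $\RC_\chi$ holds for all uncountable $\chi<\nu$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), use Theorem \ref{thm:mm} or Corollary \ref{cor:rc}. For (2), consider the critical cardinal of a thin tree with no branch. It is not uncountable, by Proposition \ref{prop:rado}. It is not $\w$, by Theorem \ref{thm:mm} or Proposition \ref{prop:rado}.
\end{proof}

\begin{rem}
These hypotheses can hold with $\nu=\aleph_\w$. Iterate Levy collapses with full support to turn $\w$ supercompact cardinals into $\aleph_2,\aleph_3,\dots$. Then $\aleph_\w$ is a strong limit. By the standard lifting argument \cite{Cummings}, each $\aleph_{n+2}$ is generically supercompact by $\aleph_{n+1}$-closed forcing. Todorcevic's consistency proof \cite{Tod83} then gives $\RC_{\aleph_n}$ for every $n$.

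One may instead start from a model of Martin's Maximum and turn the supercompacts into $\aleph_3,\aleph_4,\dots$. This gives $\RC_{\aleph_n}$ for $n\geq1$. The forcing is $\w_2$-directed closed, so it preserves Martin's Maximum \cite{Larson}.
\end{rem}

\section{Chromatic numbers}\label{s:graphs}

A tree is $\chi$-special exactly when its comparability graph has chromatic number at most $\chi$. If we allow arbitrary graphs in Proposition \ref{prop:rado}, then we can remove the assumption $(*)$ and control the size of the counterexample. The use of eventually different functions below is modelled on the graphs of Erd\H{o}s and Hajnal \cite{EH}.

\begin{thm}\label{thm:graph}
Let $\nu$ be singular, and suppose that $\TP(\nu^+,\la)$ fails. Let $I\subseteq\mc P_{\nu^+}(\la)$ be cofinal. Then there are an infinite $\chi<\nu$ and a graph of size $|I|$ with chromatic number greater than $\chi$, all of whose subgraphs of size at most $\nu$ have chromatic number at most $\chi$.

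In particular, a $\nu^+$-Aronszajn tree yields such a graph of size $\nu^+$.
\end{thm}
\begin{proof}
Let $T$ be thin with no branch, and keep the notation of Section \ref{s:prelim}.

There are functions $h_\alpha:\tau\to\chi$, for $\alpha<\chi^+$, any two of which differ at all sufficiently large arguments. To build them, fix ordinals $\langle\chi_m\mid m<\tau\rangle$ increasing to $\chi$. At stage $\alpha$, list the earlier functions in order type at most $\chi$, and choose $h_\alpha(m)$ different from the values at $m$ of the first $\chi_m$ of them. For $\alpha\neq\beta$, let $\Delta(\alpha,\beta)$ be the least $m$ such that $h_\alpha$ and $h_\beta$ differ at every $m'\geq m$.

The vertex set of our graph is $I\times\chi^+$. We join $(x,\alpha)$ to $(y,\beta)$ if
\[\alpha\neq\beta\quad\text{and}\quad c(x,y)>\Delta(\alpha,\beta).\]

Let $A\subseteq I$ have size at most $\nu$. Take $p:A\to\chi$ as in Lemma \ref{lem:local}, and let $m_\zeta<\tau$ bound $c$ on the piece $p^{-1}\{\zeta\}$. Give the vertex $(x,\alpha)\in A\times\chi^+$ the color
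\[\bigl(p(x),\ h_\alpha(m_{p(x)})\bigr).\]
Suppose $(x,\alpha)$ and $(y,\beta)$ have the same color and $\alpha\neq\beta$. Then $c(x,y)\leq m_{p(x)}<\Delta(\alpha,\beta)$, so they are not adjacent. Hence every subgraph of size at most $\nu$ has chromatic number at most $\chi$.

Now suppose that the whole graph has a proper coloring with $\chi$ colors. For each $x\in I$, there are $\alpha<\beta<\chi^+$ such that $(x,\alpha)$ and $(x,\beta)$ have the same color. Since $\chi^+<\nu$, the same pair $\alpha,\beta$ and the same color work for all $x$ in some cofinal $J\subseteq I$. Let $m=\Delta(\alpha,\beta)$. For $x,y\in J$, the vertices $(x,\alpha)$ and $(y,\beta)$ are not adjacent, so $c(x,y)\leq m$. Thus the sets $Z^m_x$ for $x\in J$ are pairwise linked. This contradicts Lemma \ref{lem:antichain}.

For the last sentence, take $\la=\nu^+$ and let $I$ be the set of ordinals below $\nu^+$.
\end{proof}

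Shelah \cite{Shelah} showed that compactness for chromatic number $\aleph_n$ can hold at $\aleph_{\w+1}$ for all $n\geq1$ simultaneously. By Theorem \ref{thm:graph}, any model in which it also holds for $n=0$ must have the tree property at $\aleph_{\w+1}$.

\end{document}
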